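# Parastatistics Fock spaces from two completions of a tableau

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stoilova and Van der Jeugt proved that the infinite row-stable Gelfand–Zetlin patterns form a basis of an irreducible unitary Fock representation of $\mathfrak B(\infty,\infty)$. We give a short proof that does not assume the finite-rank case. A tableau can be completed so that its columns have even length, or so that they have odd length. Each completion gives an action of a general linear superalgebra, and each creation operator is a sum of two matrix units, one from each action. The triple relations then reduce to the identity
$$\Bigl(1+\frac1d\Bigr)\Bigl(1-\frac1{d+1}\Bigr)=1.$$
The construction also gives one rank-independent product formula for all matrix elements.

## 1. Introduction

### Setting

Call the letters $1,3,5,\dots$ *fermionic*, of parity $|r|=0$, and the letters $2,4,6,\dots$ *bosonic*, of parity $|r|=1$. Put $\varepsilon_r=(-1)^{|r|}$. All brackets are supercommutators, and all vectors are finite linear combinations of basis vectors.

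The Lie superalgebra $\mathfrak B(\infty,\infty)$ is the union of the superalgebras $\mathfrak B(n,n)=\mathfrak{osp}(2n+1|2n)$. By Palev [Pa], $\mathfrak B(n,n)$ has generators $c_r^\pm$ of parity $|r|$, for $r\le 2n$, and defining relations
$$[[c_j^\xi,c_k^\eta],c_l^\zeta]
=2\zeta^{|l|}\Bigl(\delta_{kl}\delta_{\zeta,-\eta}\,c_j^\xi-(-1)^{|k||l|}\delta_{jl}\delta_{\zeta,-\xi}\,c_k^\eta\Bigr).\tag{1}$$
Our $c^\pm_{2i-1}$ and $c^\pm_{2i}$ are the $c^\pm_{-i}$ and $c^\pm_i$ of [SV19].

Fix an integer $p\ge1$. A *unitary Fock representation of order $p$* has an inner product with $(c_r^+)^*=c_r^-$, and is generated by a unit vector $|0\rangle$ with
$$c_j^-|0\rangle=0,\qquad [c_j^-,c_k^+]|0\rangle=p\,\delta_{jk}|0\rangle .\tag{2}$$
It is unique if it exists, because (1) and (2) determine the inner products of the spanning vectors $c^+_{r_1}\cdots c^+_{r_k}|0\rangle$. For $\mathfrak B(n,n)$ it is denoted by $V(p,n)$.

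In [SV19], $V(p)$ is the space whose orthonormal basis consists of the infinite odd Gelfand–Zetlin (GZ) patterns that are *row-stable*. This means that from some row $2s$ on, all rows equal $[\nu_1,\nu_2,\dots,0;0,\dots,0]$ for one partition $\nu$ with $\nu_1\le p$. The operator $c_r^\pm$ acts by the *truncation rule*: cut the pattern at a row $2n>\max(2s,r)$, act in $V(p,n)$, and extend each resulting pattern by repeating its top row.

**Theorem 1** ([SV19, Theorem 14]). *With this action, $V(p)$ is an irreducible unitary Fock representation of $\mathfrak B(\infty,\infty)$ of order $p$.*

### Earlier work

The only proof I know is the original one, whose scheme is reused in [SV22]. It rests on four ingredients:

- the structure and reduced matrix elements of $V(p,n)$, found in [SV15] by solving a system of recurrences with Maple;
- the explicit action of $\mathfrak{gl}(n|n)$ in the odd GZ basis [SV16];
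- twelve formulas for isoscalar factors;
- a case analysis of how patterns and coefficients stabilize.

The abstract existence of Fock spaces goes back to Green's ansatz [Gr], and Loday and Popov [LP] label their states by supertableaux. Neither gives the action in the GZ basis.

The construction below has precedents for finitely many parafermions. There the Fock space extends to an $\mathfrak{so}(2n+2)$-module, in which a creation operator is a sum of two root vectors [SV26a]. Okada [Ok] expanded the characters of such modules over diagrams with even or odd columns, and [SV26b] uses these expansions to diagonalize a parity operator. Donnelly and Dunkum [DD] construct weight bases for certain orthogonal Lie algebra modules out of type A Gelfand–Tsetlin bases.

### What is new

We use the even and odd completions to construct the mixed Fock space directly in infinite rank. This proves Theorem 1 and its finite-rank version together (Sections 2–4), with none of the four ingredients above. The tools are Young's orthogonal form and Schur–Weyl duality.

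Section 5 is not needed for Theorem 1. It proves one formula for all matrix elements, signs included, which replaces the isoscalar factors and the reduced matrix elements.

## 2. Tableau bases of $\mathfrak{gl}$-modules

A *tableau* $T$ is an eventually constant chain of Young diagrams $\emptyset=\lambda^0\subseteq\lambda^1\subseteq\cdots$ in which $\theta_r=\lambda^r/\lambda^{r-1}$ is a horizontal strip for fermionic $r$ and a vertical strip for bosonic $r$. The boxes of $\theta_r$ have entry $r$, and the final diagram is the *shape* of $T$.

Adjoin a largest letter $\infty$, which is fermionic. An *extended tableau* is a tableau followed by a possibly empty horizontal strip $\theta_\infty$ of entries $\infty$.

**Convention.** In arithmetic expressions a box stands for its content, that is, its column index minus its row index.

Let $W$ be the superspace with orthonormal basis $e_1,e_2,\dots,e_\infty$. Let $\mathfrak{gl}$ be spanned by its matrix units $E_{ij}$, and $\mathfrak{gl}_N$ by those with $i,j\le N$. With the usual sign rule, $\mathfrak{gl}$ and the symmetric group $S_k$ have commuting actions on $W^{\otimes k}$. The group acts unitarily, and $E_{ij}^*=E_{ji}$. We use two classical facts.

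**Young's orthogonal form** (see [OV]). The irreducible $S_k$-module $S^\mu$ has an orthonormal basis of the words $t=y_1\cdots y_k$ that list the boxes of $\mu$ in a standard order. The transposition $s_a=(a,a+1)$ acts by
$$s_at=d^{-1}t+\sqrt{1-d^{-2}}\;t',\qquad d=y_{a+1}-y_a,\tag{3}$$
where $t'$ is $t$ with $y_a$ and $y_{a+1}$ exchanged.

**Schur–Weyl duality** ([BR], [Se]). Put $L_\mu=(W^{\otimes k}\otimes S^\mu)^{S_k}$. When only the letters $1,\dots,N$ are used, the nonzero $L_\mu$ are irreducible, pairwise non-isomorphic $\mathfrak{gl}_N$-modules. For any set of letters, Pieri's rule shows that the multiplicity of a weight in $L_\mu$ is the number of (extended) tableaux of shape $\mu$ and that weight.

### The vector of a strip

For nonzero integers $d$ put
$$\gamma_+(d)=\sqrt{1+1/d},\qquad \gamma_-(d)=\operatorname{sgn}(d)\sqrt{1-1/d},\qquad \gamma_r=\gamma_{\varepsilon_r}.$$
Let $\theta$ be a strip of $m$ boxes, either horizontal ($\varepsilon=+1$) or vertical ($\varepsilon=-1$), and write $\gamma=\gamma_\varepsilon$. Define
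$$w_\theta=\frac1{\sqrt{m!}}\sum\ \prod_{a<b}\gamma(y_b-y_a)\;\;y_1\cdots y_m ,$$
summed over all orderings of $\theta$. The contents in a strip are distinct, and differ by $1$ only for adjacent boxes. Since $\gamma$ vanishes only at $-\varepsilon$, the nonzero terms are exactly the standard orders. This vector has three properties.

- **(W1)** $s_aw_\theta=\varepsilon w_\theta$. By (3), this is the identity $d^{-1}\gamma(d)+\sqrt{1-d^{-2}}\,\gamma(-d)=\varepsilon\gamma(d)$.
- **(W2)** $\|w_\theta\|=1$. Indeed $\gamma(d)^2=(d+\varepsilon)/d$. The antisymmetrization of $\prod_{a<b}(y_b-y_a+\varepsilon)$ is $m!\prod_{a<b}(y_b-y_a)$, because terms of lower degree antisymmetrize to zero.
- **(W3)** By definition, the terms of $\sqrt m\,w_\theta$ that begin with a box $x$ sum to $\prod_{y\ne x}\gamma(y-x)\;x\,w_{\theta\setminus x}$. Those that end with $x$ sum to $\prod_{y\neq x}\gamma(x-y)\;w_{\theta\setminus x}\,x$.

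### The basis

Let $T$ be an extended tableau of shape $\mu$ with $k$ boxes. Put $\alpha_r=|\theta_r|$ and $\alpha!=\prod_r\alpha_r!$, and let $P$ denote averaging over $S_k$. Multiplying words by concatenation, define
$$e_T=e_1^{\otimes\alpha_1}\otimes e_2^{\otimes\alpha_2}\otimes\cdots\otimes e_\infty^{\otimes\alpha_\infty},\qquad
w_T=w_{\theta_1}w_{\theta_2}\cdots w_{\theta_\infty},$$
$$|T\rangle=\sqrt{k!/\alpha!}\;P(e_T\otimes w_T).$$

**Lemma 2.** *The vectors $|T\rangle$ form an orthonormal basis of $L_\mu$, with the following properties.*

*(i) $\mathfrak{gl}_N$ acts on $T$ as it acts on the subtableau of entries $\le N$, leaving the larger entries in place.*

*(ii) Suppose that all finite entries of $T$ are $\le r$, and that $\beta$ entries are bosonic. Then*
$$E_{r\infty}|T\rangle=\varepsilon_r^{\beta}\sum_x\ \prod_{y\in\theta_r}\gamma_r(x-y)\prod_{y\in\theta_\infty\setminus x}\gamma_+(y-x)\ |T_x\rangle .\tag{4}$$
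*The sum is over the $x\in\theta_\infty$ such that changing the entry of $x$ to $r$ gives an extended tableau $T_x$. All these coefficients are nonzero.*

*Proof.* By (W1), the subgroup $\prod_r S_{\alpha_r}$ fixes $e_T\otimes w_T$. Every other permutation sends $e_T$ to an orthogonal tensor. Hence
$$\langle T|\,P(e_T\otimes w)\rangle=\sqrt{\alpha!/k!}\;\langle w_T,w\rangle\qquad(w\in S^\mu).\tag{5}$$
The $w_T$ of a given weight are unit vectors with disjoint supports. So the $|T\rangle$ are orthonormal, and they form a basis by the count of weight multiplicities.

(i) Fix the entries larger than $N$. Append their factors $e_j$ and $w_{\theta_j}$ on the right, and apply $P$. This map commutes with $\mathfrak{gl}_N$. It sends the vector of the subtableau to $|T\rangle$, up to a positive factor that depends only on $k$ and the fixed entries.

(ii) For the moment let $T$ be arbitrary. The tensor $E_{r\infty}e_T$ has $\alpha_\infty$ terms, and they contribute equally to $P(E_{r\infty}e_T\otimes w_T)$. Take the term in which the first $e_\infty$ became $e_r$. Let $\sigma$ be the cycle that moves this new factor left, past the finite letters larger than $r$. Since $P\sigma=P$, formula (5) gives, for every $U$ of the resulting weight,
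$$\langle U|E_{r\infty}|T\rangle=\varepsilon_r^{\beta}\sqrt{(\alpha_r+1)\alpha_\infty}\;\langle w_U,\sigma w_T\rangle .\tag{6}$$
Here $\beta$ counts the bosonic entries $\le r$ of $T$, because the larger ones are crossed twice.

Under the hypothesis of (ii), $\sigma=1$. Then $w_U$ and $w_T$ share a word only if $U=T_x$ for some $x$, and (W2) and (W3) give (4). Each factor in (4) occurs in the coefficient of a standard order, so it is nonzero. ∎

## 3. The Fock space

Let $F$ have as orthonormal basis the tableaux with at most $p$ columns, graded by the parity of the number of bosonic entries. Let $F_N$ be spanned by those with entries $\le N$.

### The two completions

Let $T$ be such a tableau, of shape $\lambda$. In each of the columns $1,\dots,p$, take the first box not in $\lambda$. Let $D_0(\lambda)$ consist of those of these $p$ boxes that lie in even rows, and $D_1(\lambda)$ of those in odd rows. For $q\in\{0,1\}$, fill $D_q(\lambda)$ with $\infty$ to obtain $T^q$. For example, with $p=3$:
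$$T=\begin{matrix}1&2\\2&\end{matrix}\qquad\quad
T^0=\begin{matrix}1&2\\2&\infty\end{matrix}\qquad\quad
T^1=\begin{matrix}1&2&\infty\\2&&\\ \infty&&\end{matrix}$$

This rounds each of the $p$ column lengths up to parity $q$. Rounding up is monotone, so $T^q$ is an extended tableau. Its shape $\mu$ has no column beyond the $p$-th, and its first $p$ column lengths have parity $q$. Conversely, a column contains at most one $\infty$, so every extended tableau of such a shape is $T^q$ for exactly one $T$.

Thus $T\mapsto|T^q\rangle$ identifies $F$ with a direct sum of modules $L_\mu$. We obtain two representations $\pi_0,\pi_1$ of $\mathfrak{gl}$ on $F$. By Lemma 2(i) they agree on $E_{ij}$ for finite $i,j$, and we write $E_{ij}$ for the common operator. Since $|D_0|+|D_1|=p$,
$$\pi_0(E_{\infty\infty})+\pi_1(E_{\infty\infty})=p.\tag{7}$$
Define
$$\boxed{\,A_r=\pi_0(E_{r\infty}),\qquad B_r=\pi_1(E_{r\infty}),\qquad c_r^+=A_r+B_r,\qquad c_r^-=A_r^*+B_r^*.\,}$$
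By weights, these operators and their adjoints preserve $F_N$ when $r\le N$. The relations of $\mathfrak{gl}$ give
$$\begin{aligned}
[E_{ij},A_k]&=\delta_{jk}A_i, & [E_{ij},A_k^*]&=-(-1)^{(|i|+|j|)|k|}\delta_{ik}A_j^*,\\
[A_i,A_j]&=0, & [A_i,A_j^*]&=E_{ij}-\varepsilon_i\delta_{ij}\,\pi_0(E_{\infty\infty}),
\end{aligned}\tag{8}$$
and likewise for $B$ and $\pi_1$. It remains to see how $A$ and $B$ interact.

**Lemma 3.** *If $N$ is fermionic, then on $F_N$ the operator $A_N$ commutes with $B_N$ and with $B_N^*$.*

*Proof.* Fix the subtableau of entries $<N$, of shape $\kappa$. A tableau of $F_N$ extending it is determined by its shape $\lambda$, subject to
$$\kappa_i\le\lambda_i\le\kappa_{i-1}\qquad(i\ge1,\ \kappa_0=p).$$
These conditions on the rows are independent. So the span of these tableaux is a tensor product $H_0\otimes H_1$, where $H_0$ records $\lambda_2,\lambda_4,\dots$ and $H_1$ records $\lambda_1,\lambda_3,\dots$.

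By (4), $A_N$ adds a box $x$ to an even row in every allowed way. The coefficient is the positive square root of
$$\prod_{y\in\lambda/\kappa}\Bigl(1+\frac1{x-y}\Bigr)\prod_{y\in D_0(\lambda)\setminus x}\Bigl(1+\frac1{y-x}\Bigr).$$
Suppose we lengthen an odd row of $\lambda$ by a box $z$. Then $\lambda/\kappa$ gains $z$, and $D_0(\lambda)$ gains the box below $z$, which has content $z-1$. So the expression is multiplied by
$$\Bigl(1+\frac1{x-z}\Bigr)\Bigl(1+\frac1{z-1-x}\Bigr)=1 .$$
The coefficient therefore does not depend on the odd rows, and $A_N$ has the form $A\otimes1$. Exchanging even and odd shows that $B_N$ has the form $1\otimes B$. Since $F_N$ is the orthogonal sum of these spaces $H_0\otimes H_1$, the lemma follows. ∎

**Proposition 4.** *The operators $c_r^\pm$ make $F$ an irreducible unitary Fock representation of $\mathfrak B(\infty,\infty)$ of order $p$. Those with $r\le 2n$ make $F_{2n}$ such a representation of $\mathfrak B(n,n)$.*

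*Proof.* **Mixed brackets.** Given $i,j$, take a fermionic $N>i,j$ and work on $F_N$. Bracket $[A_N,B_N^*]=0$ with $E_{iN}$, and then with $E_{Nj}$. Bracket $[A_N,B_N]=0$ with $E_{jN}$, and then with $E_{iN}$. By (8) the results are
$$[A_i,B_j^*]=0,\qquad [A_i,B_j]=-(-1)^{|i||j|}[A_j,B_i].\tag{9}$$
Since $N$ is arbitrarily large, (9) holds on $F$. Taking adjoints gives $[B_i,A_j^*]=0$ as well.

**Triple relations with mixed signs.** By (7), (8) and (9),
$$[c_i^+,c_j^-]=2E_{ij}-\varepsilon_i\,p\,\delta_{ij}.\tag{10}$$
Together with the first line of (8), this is (1) for $\xi\ne\eta$. The cases $\xi=\eta=-\zeta$ follow from these by the Jacobi identity.

**Triple relations with equal signs.** By (9),
$$[c_j^+,c_k^+]=2[A_j,B_k]=2[B_j,A_k].$$
Consider the linear map $f(e_i\otimes e_j\otimes e_k)=[A_i,[A_j,B_k]]$. We have $f\circ s_1=f$ because $[A_i,A_j]=0$, and $f\circ s_2=-f$ by (9). The braid relation $s_1s_2s_1=s_2s_1s_2$ forces $f=0$.

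So $A_i$ supercommutes with $[c_j^+,c_k^+]$, and by symmetry so does $B_i$. This is (1) for three plus signs. Taking adjoints gives the case of three minus signs.

**Vacuum and unitarity.** By definition $c_r^-=(c_r^+)^*$. The empty tableau is killed by all $c_r^-$ and all $E_{ij}$, so (10) gives (2).

**Irreducibility.** Let $M\subseteq F_N$ be stable under the $c_r^\pm$ with $r\le N$. By (10) it is a $\mathfrak{gl}_N$-submodule. Now $F_N$ is a direct sum of pairwise non-isomorphic irreducible $\mathfrak{gl}_N$-modules, one for each shape. Hence $M$ is spanned by tableaux.

Let $U\in F_N$ be a nonempty tableau with largest entry $r$. Delete a corner containing $r$ to obtain $T$. Exactly one of $A_r,B_r$ adds this corner, and Lemma 2(ii) gives
$$\langle U|c_r^+|T\rangle=\langle T|c_r^-|U\rangle\neq0.\tag{11}$$
So $U\in M$ if and only if $T\in M$. Such steps join every tableau to the empty one, so $M=0$ or $M=F_N$. Finally, a nonzero submodule of $F$ meets, and hence contains, $F_N$ for all large $N$. ∎

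## 4. Proof of Theorem 1

It remains to translate Proposition 4 into the language of patterns.

**The basis.** By Proposition 4 and uniqueness, $F_{2n}=V(p,n)$. The odd GZ basis is by definition the orthonormal basis adapted to the chain
$$\mathfrak{gl}(1|0)\subset\mathfrak{gl}(1|1)\subset\mathfrak{gl}(2|1)\subset\cdots,$$
which is our chain $\mathfrak{gl}_1\subset\mathfrak{gl}_2\subset\cdots$. Row $N$ of a pattern labels the $\mathfrak{gl}_N$-constituent in which the vector lies. For $\mathfrak{gl}_N=\mathfrak{gl}(a|b)$, the label of $L_\lambda$ is
$$[\lambda_1,\dots,\lambda_a;\ \max(\lambda'_1-a,0),\dots,\max(\lambda'_b-a,0)],$$
where $\lambda'$ is the conjugate partition. Consecutive rows obey the branching rule, that is, the strip conditions (see Remark 5).

By Lemma 2(i), a tableau $T=(\lambda^N)_N$ lies in a copy of $L_{\lambda^N}$ for every $N$. So it is the GZ vector whose rows label $\lambda^1,\lambda^2,\dots$. A pattern is row-stable with partition $\nu$ exactly when $\lambda^N=\nu$ for large $N$. The condition $\nu_1\le p$ says that there are at most $p$ columns. Thus the basis of $F$ is the basis of $V(p)$.

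**The action.** Let $T$ be stable from row $2s$ on. Then its entries are $\le2s$ and its shape has fewer than $s$ rows. If $2n>\max(2s,r)$, then $c_r^\pm T$ is computed inside $F_{2n}=V(p,n)$. The resulting tableaux have entries $\le2n$ and fewer than $n$ rows, so their patterns repeat row $2n$, padded with zeros. This is the truncation rule. In particular the rule does not depend on $n$, and Theorem 1 follows from Proposition 4.

**Other phases.** A pattern determines its GZ vector only up to a phase. The theorem holds for every choice of phases for which the truncation rule is independent of $n$.

To see this, let the rank $n$ basis be $z_n(T)\,T$, with $|z_n(T)|=1$ and $z_n(\emptyset)=1$. Independence of $n$, applied to (11), shows that $z_n(U)/z_n(T)$ is eventually constant. By induction on the number of boxes, $z_n(T)$ is eventually equal to some $z(T)$. The rule then describes our operators in the orthonormal basis $z(T)\,T$. ∎

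The sign convention of [SV19] is of this kind. The moduli of the coefficients are independent of $n$ by the above, so only signs matter. Raising $n$ by one inserts two isoscalar factors, given by the third formula in each of the two lists of its appendix, with $q=k$ and $q=k+1$ respectively. Both have sign $+$. The reduced matrix elements concerned are positive square roots.

**Remark 5.** The pattern inequalities in [SV16] and [SV19] are derived there from the strip conditions, and I use "pattern" in that sense. The printed lists omit one consequence of $\lambda^{2s}\subseteq\lambda^{2s+1}$, namely
$$m_{-1,2s+1}\ge\#\{i>0:m_{i,2s}>0\}.$$
This inequality must be understood. Without it the row $[1;1]$ could lie below $[1,0;0]$, and the natural $\mathfrak{gl}(2|1)$-module would have five basis vectors.

## 5. All matrix elements

**Theorem 6.** *Let $T=(\lambda^j)$ and $U=(\tilde\lambda^j)$ be tableaux with at most $p$ columns. Then $\langle U|c_r^+|T\rangle=0$ unless $\tilde\lambda^j=\lambda^j$ for $j<r$ and $\tilde\lambda^j$ is $\lambda^j$ plus one box $x_j$ for every $j\ge r$.*

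*In that case, use the following notation:*

- *$\lambda$ is the shape of $T$;*
- *$x$ is the eventual value of $x_j$, and $q$ is the parity of its row;*
- *$\varphi_j$ is the set of boxes with entry $j$ in both $T$ and $U$;*
- *$h$ is the number of bosonic entries $<r$ in $T$.*

*Then $\langle U|c_r^+|T\rangle=\langle T|c_r^-|U\rangle$ equals*
$$\varepsilon_r^{h}\prod_{y\in\varphi_r}\varepsilon_r\gamma_r(x_r-y)\ \cdot\prod_{r<j<\infty}Z_j\ \cdot\prod_{y\in D_q(\lambda)\setminus x}\gamma_+(y-x),\tag{12}$$
*where*
$$Z_j=\frac1{x_j-x_{j-1}}\prod_{y\in\varphi_j}\varepsilon_j\,\gamma_j(x_j-y)\,\gamma_j(y-x_{j-1}),$$
*and the fraction is omitted when $x_j$ and $x_{j-1}$ are the same box.*

Almost all $Z_j$ equal $1$. The rank does not appear in (12), and $p$ enters only through the last product.

*Proof.* The operators $A_r$ and $B_r$ preserve the shapes of $T^0$ and $T^1$ respectively. So they add a box of $D_0(\lambda)$ or of $D_1(\lambda)$ to $\lambda$, and at most one of them contributes. Apply (6) to the corresponding completions of $T$ and $U$.

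Choose $N\ge r$ bounding all finite entries. Write $\sigma=\sigma_{r+1}\cdots\sigma_N$, where $\sigma_j$ moves one position left past the block of the letter $j$. We apply $\sigma_N$ first.

View a word as a chain of diagrams. By (3), $s_a$ changes only the $a$-th diagram, and each $s_a$ occurs at most once in $\sigma$. So positions already passed are never changed again, and must agree with $w_U$. Hence the only contribution is the one in which each $\sigma_j$ takes $w_{\theta_j}x_j$ to its component along $x_{j-1}w_{\tilde\theta_j}$, where $\tilde\theta_j=\tilde\lambda^j/\tilde\lambda^{j-1}$. This proves the vanishing statement.

By (W3), the blocks of $r$ and $\infty$, together with the prefactor in (6), give all factors of (12) other than the $Z_j$. It remains to show that $Z_j$ equals
$$Z=\langle u\,w_{\tilde\theta},\ s_1\cdots s_m\,(w_\theta\,v)\rangle .$$
Here $u=x_{j-1}$, $v=x_j$, $m=|\theta_j|$, and we have dropped the index $j$ and numbered positions from the start of the block. The skew shape $\theta\cup\{v\}$ is a strip plus one box. It contains no $2\times2$ square, so its contents are distinct.

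If $u=v$, then $v$ must be exchanged at every step. By (3),
$$Z=\prod_{y\in\theta}\sqrt{1-(v-y)^{-2}}=\prod_{y\in\theta}\varepsilon\,\gamma(v-y)\gamma(y-v),$$
as required.

Suppose $u\ne v$. Let $X_a$ multiply a word by the content of its $a$-th box. Formula (3) gives the Jucys–Murphy relation $X_as_a=s_aX_{a+1}-1$, so
$$s_1\cdots s_mX_{m+1}-X_1s_1\cdots s_m=\sum_{a=1}^m(s_{a+1}\cdots s_m)(s_1\cdots s_{a-1}).$$
Take the matrix element between $u\,w_{\tilde\theta}$ and $w_\theta v$. In each term on the right, apply (W1) to $w_{\tilde\theta}$ for the first group of factors and to $w_\theta$ for the second. Since $\varphi=\theta\setminus u=\tilde\theta\setminus v$, (W2) and (W3) then give
$$(v-u)Z=m\,\varepsilon^{m-1}\langle u\,w_{\tilde\theta},\,w_\theta v\rangle=\prod_{y\in\varphi}\varepsilon\,\gamma(v-y)\gamma(y-u).\qquad∎$$

**Example.** On a row of $m$ entries $1$, formula (12) gives $c_1^+$ the coefficient $\sqrt{(m+1)(p-m)}$. On a column of $m$ entries $2$, it gives $c_2^+$ the coefficient $\sqrt{p+m}$ for even $m$ and $\sqrt{m+1}$ for odd $m$. These are the familiar coefficients for one parafermion and one paraboson.
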